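\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}[1]{\mathcal{D}(#1)}
\newcommand{\cut}[1]{{#1}{\downarrow}}
\newcommand{\pto}{\twoheadrightarrow^{\mathsf p}}
\newcommand{\mto}{\twoheadrightarrow^{\mathsf m}}
\newcommand{\hd}{\mathrel{\triangleright}}
\newcommand{\ev}[1]{\mathrel{\Downarrow_{#1}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Str}{\mathbb{S}}
\newcommand{\Boe}{\mathbb{B}}
\newcommand{\nil}{\langle\rangle}

\title{Strict Ideal Completions of Orthogonal\\ Higher-Order Rewrite Systems}
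\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In Bahr's infinitary lambda calculi, the outcome of an infinite
  reduction is a limit inferior in an ideal completion, and the partial
  order depends on a strictness signature. Three of the eight
  signatures, $001$, $101$ and $111$, are known to give infinitarily
  confluent calculi once rules that propagate $\bot$ out of strict
  positions are added.

  We give a necessary and sufficient condition for infinitary
  confluence that applies to every orthogonal, fully-extended
  higher-order rewrite system and every strictness signature. Under a
  syntactic condition on left-hand sides, it amounts to a critical pair
  test. Without strictness, all these systems are confluent and
  normalising. For the lambda calculus we settle all eight signatures.
  There is a fourth confluent calculus, $011$, with the rules
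  $\lambda x.\bot\to\bot$ and $\bot\,M\to\bot$. For the remaining four
  signatures, every confluent extension of $\beta$-reduction reduces all
  terms to $\bot$. If the strictness rules are chosen independently of
  the order, exactly seven of the $64$ resulting calculi are confluent.
\end{abstract}

\section{Introduction}

The infinitary lambda calculi of Kennaway et al.~\cite{kksv} are indexed
by a \emph{strictness signature} $a_0a_1a_2\in\{0,1\}^3$. Its digits say
whether entering the body of an abstraction, the function of an
application, or the argument of an application increases the depth.
Bahr~\cite{bahr18} associates a partial order with each signature and
replaces the metric limit by a limit inferior. The resulting
\emph{$\mathsf p$-convergence} assigns an outcome to every continuous
reduction, with $\bot$ in the places that never settle. His main theorem
\cite[Theorem~5.19]{bahr18} states that $\beta$-reduction, together with
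the rules that propagate $\bot$ out of strict positions, is infinitarily
confluent for $001$, $101$ and $111$.

The proof transfers confluence from the metric calculi, so it is tied to
the $\beta$-rule and to these three signatures. It leaves open whether
the other five can be repaired, and it does not identify the property of
a rewrite rule that makes a signature admissible. For rules other than
$\beta$, confluence of $\mathsf p$-convergence is known for orthogonal
first-order systems without strictness~\cite{bahr14}.

In this paper we answer both questions. We work with arbitrary
orthogonal, fully-extended higher-order systems, which may have
infinitely many rules and infinite right-hand sides, and we allow any set
of argument places to be strict (Sections~\ref{sec:terms}
and~\ref{sec:red}). All these calculi are infinitarily normalising, and
reductions to normal form can be compressed to length $\omega$
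(Section~\ref{sec:corr}). Our main result, Theorem~\ref{thm:main},
characterises the confluent ones. Call a redex \emph{critical} if it
binds a meta-variable in a strict place to an undefined term. Then the
calculus is confluent iff, for each critical redex, the canonical normal
form is the same as the one obtained by leaving the root alone and
normalising the arguments. If the strict meta-variables of the rules are
reached from the root through strict places only, it suffices to inspect
critical pairs (Theorem~\ref{thm:compatible}). In general it does not
(Example~\ref{ex:hidden}). The proofs use no earlier confluence theorem.

We then return to the lambda calculus (Section~\ref{sec:beta}). A
signature admits a non-trivial confluent extension of $\beta$-reduction
iff $a_2=1$. In particular $011$ does, with the same two rules as $001$.
More generally, we determine all combinations of a signature and a set of
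strictness rules that are confluent (Theorem~\ref{thm:lambda}). Earlier
work is discussed in Section~\ref{sec:related}.

\section{Terms and Rules}
\label{sec:terms}

We fix a set of function symbols. Each symbol has finitely many
arguments, and each argument binds a fixed finite number of variables.
The $i$-th argument place of $f$ is the \emph{slot} $(f,i)$. A
\emph{position} is a finite sequence of slots, and $\le$ is the prefix
order. A \emph{tree} is a finite or infinite expression built from
function symbols, variables and $\bot$, taken modulo
$\alpha$-equivalence. Following~\cite{blom,bahr18}, we view a tree $t$ as
a partial labelling of positions with domain $\dom t$, in which $\bot$ is
a hole and a bound variable is a pointer to its binder. We write $t|_p$
for the subtree at $p$, and $s\sqsubseteq t$ if the labelling $t$ extends
$s$. Two trees are \emph{consistent} if they have a common upper bound
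w.r.t.\ $\sqsubseteq$.

In the notation $f(\vec t)$ we suppress binders, and we allow $f$ to be a
variable, with $\vec t$ empty. Bound variables are chosen fresh, and they
receive the same names in trees that are being compared. To make this
possible we assume uncountably many variables. For a set $X$ of slots, an
\emph{$X$-position} is a position all of whose slots lie in $X$, and an
\emph{$X$-argument} of $f(\vec t)$ is a $t_i$ with $(f,i)\in X$.

\begin{definition}
  A \emph{strictness signature} is a set $A$ of slots. The \emph{depth}
  of a position $p$ is the number of its slots outside $A$. The longest
  prefix of $p$ that does not end in a slot of $A$ is denoted $\cut p$.
  A \emph{term} is a tree that is \emph{guarded}, i.e.\ each of its
  infinite branches has infinitely many slots outside $A$. We write
  $s\trianglelefteq t$ if $s\sqsubseteq t$ and, for all $\kappa\in A$,
  $p\in\dom s$ and $p\cdot\kappa\in\dom t$ imply $p\cdot\kappa\in\dom s$.
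\end{definition}

By K\"onig's Lemma, a term has only finitely many positions of each
depth. The lambda calculus has three slots: $0$ (body), $1$ (function)
and $2$ (argument). Taking $A=\{i\mid a_i=0\}$ gives the terms and the
order of~\cite{bahr18}.

Our rules are those of fully-extended infinitary combinatory reduction
systems~\cite{ks11}. \emph{Meta-terms} may additionally contain
applications $Z(\vec e)$ of meta-variables. They must be guarded, where
entering an argument of a meta-variable does not count as a slot outside
$A$. A \emph{valuation} $\sigma$ maps each $n$-ary meta-variable $Z$ to a
term $\sigma(Z)$ with $n$ distinguished variables $\vec x$. It acts on
meta-terms, avoiding capture, by
\[
  \bot\sigma=\bot,\qquad f(\vec e)\sigma=f(\vec e\sigma),\qquad
  Z(\vec e)\sigma=\sigma(Z)[\vec e\sigma/\vec x].
\]
Guardedness excludes infinite chains of directly nested meta-variables,
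so $e\sigma$ is well defined. An infinite branch of $e\sigma$ either ends
up in one copy of some $\sigma(Z)$ or runs through all slots of an
infinite branch of $e$. Hence $e\sigma$ is a term.

\begin{definition}
  A \emph{rule} $l\to r$ is a pair of closed meta-terms such that all
  meta-variables of $r$ occur in $l$, and $l$ is finite, contains no
  $\bot$, and starts with a function symbol. Each meta-variable occurs at
  most once in $l$, applied to the list of all variables bound above it.
  The \emph{pattern} $l^\bot$ is $l$ with these applications replaced by
  $\bot$. A \emph{subpattern} is a subtree of a pattern at a non-empty
  position. A set $R$ of rules is \emph{orthogonal} if the patterns of
  distinct rules are inconsistent, and no subpattern other than $\bot$ is
  consistent with a pattern.
\end{definition}

Thus $t$ is a \emph{redex} $l\sigma$ iff $l^\bot\sqsubseteq t$, and then
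$\sigma(Z)$ is the subterm of $t$ at the position of $Z$. We call the
elements of $\dom{l^\bot}$ its \emph{pattern positions}.

\begin{definition}
  For a set $B$ of slots, the \emph{strictness rules} $\Str_B$ rewrite
  $f(\vec t)$ to $\bot$ whenever one of its $B$-arguments is $\bot$. The
  \emph{calculus} $(R,A,B)$ consists of the terms for the signature $A$
  and the rules $R\cup\Str_B$.
\end{definition}

The calculi of~\cite{bahr18} are those of the form $(\beta,A,A)$. Until
Section~\ref{sec:beta} we fix a calculus $(R,A,B)$ with $R$ orthogonal
and $A\subseteq B$.

\section{Transfinite Reductions}
\label{sec:red}

The definitions in this section make sense for any set of rewrite rules
in which $\bot$ is not a redex.

\begin{definition}
  The \emph{context} of a step $s\to_p t$ at position $p$ is $s$ with the
  subterm at $\cut p$ replaced by $\bot$. A sequence of steps
  $(t_\iota\to_{p_\iota}t_{\iota+1})_{\iota<\alpha}$ with contexts
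  $c_\iota$ is a \emph{$\mathsf p$-convergent reduction}
  $t_0\pto t_\alpha$ if
  $t_\gamma=\bigsqcup_{\beta<\gamma}\inf_{\beta\le\iota<\gamma}c_\iota$
  w.r.t.\ $\trianglelefteq$ for each limit ordinal $\gamma\le\alpha$. It
  is \emph{$\mathsf m$-convergent}, written $t_0\mto t_\alpha$, if
  moreover the depth of $p_\iota$ tends to infinity below each such
  $\gamma$.
\end{definition}

For lambda terms these are the strong notions of convergence
of~\cite{bahr18}; see Lemmas~A.12 and~A.13 there. From now on,
``reduction'' means $\mathsf p$-convergent reduction. Unless other rules
are indicated, it uses the rules of the calculus. The calculus is
\emph{confluent} if $s\pto t_1$ and $s\pto t_2$ imply that $t_1\pto t$
and $t_2\pto t$ for some $t$.

All we need to know about the limit inferior is the following
description. Given a limit ordinal $\gamma$ and $\beta<\gamma$, let
$Q_\beta$ be the set of positions $q$ with $\cut{p_\iota}\not\le q$ for
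all $\beta\le\iota<\gamma$. We call $q$ \emph{settled} if it lies in some
$Q_\beta$.

\begin{lemma}
  \label{lem:limit}
  Assume that the convergence condition holds below $\gamma$. Then the
  terms $t_\iota$ with $\beta\le\iota<\gamma$ agree on $Q_\beta$. The
  limit inferior at $\gamma$ exists. It is the term that has the eventual
  label, if any, at each settled position, and no other labels.
\end{lemma}
\begin{proof}
  We use induction on $\gamma$. The steps from $\beta$ onwards do not
  affect $Q_\beta$. By the induction hypothesis, neither do the
  intermediate limits. Let $d_\beta$ be the restriction of $t_\beta$ to
  $Q_\beta$. The set $Q_\beta$ is closed under prefixes and under
  appending slots of $A$. Hence $d_\beta\trianglelefteq c_\iota$ and
  $d_\beta\trianglelefteq d_\iota$ for $\beta\le\iota<\gamma$. Any lower
  bound of these $c_\iota$ has its domain in $Q_\beta$ and is therefore
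  below $d_\beta$. So $d_\beta$ is their greatest lower bound, and the
  union of the chain $(d_\beta)_{\beta<\gamma}$ is its least upper bound.
  An infinite branch of the union with almost all slots in $A$ would lie
  in a single $d_\beta$. Thus the union is guarded.
\end{proof}

In particular, a reduction of limit length ends in $\bot$ iff its steps
of depth $0$ are cofinal. Such a reduction is called \emph{destructive}.

\begin{lemma}
  \label{lem:project}
  Let $S\colon f(\vec s)\pto t$ have no root step, and let $t\ne\bot$.
  Then $t=f(\vec t)$, and the steps of $S$ in the $i$-th argument form a
  reduction $s_i\pto t_i$ that is no longer than $S$.
\end{lemma}
\begin{proof}
  No term of $S$ is $\bot$. So below each limit ordinal, the steps
  eventually have positive depth. For a position $\kappa\cdot p$ of
  positive depth we have $\cut{(\kappa\cdot p)}=\kappa\cdot(\cut p)$.
  Hence only the steps in the $i$-th argument decide which positions in
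  that argument are settled, and they do so as they would in isolation.
  Now apply Lemma~\ref{lem:limit}.
\end{proof}

\section{Head Reduction}
\label{sec:head}

We first single out a deterministic strategy (Section~\ref{sec:steps})
and use it to assign a normal form $N(t)$ to each term
(Section~\ref{sec:partial}). We then describe the outcomes of arbitrary
reductions in terms of this strategy (Section~\ref{sec:corr}). Finally,
we determine when $N(t)$ is the only normal form of $t$
(Section~\ref{sec:confl}).

\subsection{Head Steps}
\label{sec:steps}

A head step evaluates the arguments of a term just far enough to expose a
pattern, and then contracts the root.

\begin{definition}
  The \emph{head step} relation $\hd$ and the relations $\ev\pi$, for
  subpatterns $\pi$, are defined inductively as follows:
  \begin{enumerate}[(a)]
  \item $t\ev\bot t$.
  \item $t\ev{f(\vec\pi)}f(\vec u)$ if $t\hd^*f(\vec t)$ and
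    $t_i\ev{\pi_i}u_i$ for all $i$.
  \item $f(\vec t)\hd r\sigma$ if $l\to r$ is a rule of $R$ with
    $l^\bot=f(\vec\pi)$, $t_i\ev{\pi_i}u_i$ for all $i$, and
    $f(\vec u)=l\sigma$. We call $l\sigma$ the \emph{redex of} this head
    step.
  \end{enumerate}
  A term other than $\bot$ that has no head step is \emph{head normal}. A
  term $t$ is \emph{headless} if there is no head normal $u$ with
  $t\hd^*u$.
\end{definition}

By induction on derivations, a head step stands for a finite
$R$-reduction whose last step is at the root, and $t\hd u$ implies
$t\theta\hd u\theta$ for every substitution $\theta$. Every $R$-step at
the root is a head step. The strategy need not be effective, since we do
not assume that $R$ is sequential.

\begin{lemma}
  \label{lem:det}
  \begin{enumerate}[(i)]
  \item A term has at most one head step, with a unique rule and redex.
  \item If $t\ev\pi u$ and $t\ev{\pi'}u'$, then $\pi$ and $\pi'$ are
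    consistent, and $\pi=\pi'$ implies $u=u'$.
  \item If $f(\vec\pi)$ is a subpattern and $t_i\ev{\pi_i}u_i$ for all
    $i$, then $f(\vec t)$ is head normal.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use simultaneous induction on the total size of the derivations
  involved, including, for (iii), that of a hypothetical head step. In
  (i), part (ii) shows that the two patterns are consistent. So the rules
  coincide, and by (ii) so do the redexes. In (iii), part (ii) would make
  $f(\vec\pi)$ consistent with a pattern, contradicting orthogonality. In
  (ii) we may assume $\pi,\pi'\ne\bot$. By (i), one of the two sequences
  of head steps from $t$ is a prefix of the other. By (iii) it is not a
  proper prefix. Now apply (ii) to the arguments of their common last
  term.
\end{proof}

Consequently, $t$ is headless iff $t\hd^*\bot$ or $t$ starts an infinite
sequence of head steps. The \emph{head tree} $H(t)$ is $\bot$ if $t$ is
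headless, and it is $f(H(t_1),\dots,H(t_n))$ if $t\hd^*f(\vec t)$ with
$f(\vec t)$ head normal. This tree need not be guarded.

\begin{lemma}
  \label{lem:match}
  Let $\pi$ be a subpattern. There is a $u$ with $t\ev\pi u$ iff
  $\pi\sqsubseteq H(t)$. In this case $H(u)=H(t)$, and $u|_p$ is head
  normal for all $p\in\dom\pi$.
\end{lemma}
\begin{proof}
  By induction on $\pi$. The case $\pi=\bot$ is trivial, and the ``if''
  direction follows from the definition of $H$. Let $t\hd^*f(\vec t)$ and
  $t_i\ev{\pi_i}u_i$. The induction hypothesis gives
  $\pi_i\sqsubseteq H(t_i)=H(u_i)$. So both $f(\vec t)$ and $f(\vec u)$
  are head normal by Lemma~\ref{lem:det}(iii), and the claims follow.
\end{proof}

Thus $f(\vec t)$ has a head step with the rule $l\to r$ iff
$l^\bot\sqsubseteq f(H(t_1),\dots,H(t_n))$. Moreover, the subterms of a
redex at non-empty pattern positions are head normal.

\subsection{Partiality}
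\label{sec:partial}

A term can fail to produce a result in two ways: a strict part of it has
no head, or it unfolds forever along slots of $A$.

\begin{definition}
  A \emph{descent} from $t$ is a finite or infinite sequence
  $t=t^0,t^1,\dots$ in which each $t^{k+1}$ is a specified $B$-argument
  of a term $v^k$ with $t^k\hd^*v^k$. It is \emph{normal} if all $v^k$
  are head normal. It is \emph{fatal} if it ends in a headless term, or
  if it is infinite and almost all of the slots it uses lie in $A$. The
  set $\F$ of \emph{fragile} terms consists of the terms with a fatal
  descent. The set $\U$ of \emph{undefined} terms consists of those with
  a normal fatal descent.
\end{definition}

We shall see that the fragile terms are those that reduce to $\bot$,
which slightly extends the use of the word in~\cite{bahr18}. The
following facts are immediate from the definition.
\begin{enumerate}[(F1)]
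\item $\bot\in\U\subseteq\F$. The set $\F$ is closed under substitution.
  It contains $s$ if $s\hd^*t\in\F$, and it contains every term with a
  $B$-argument in $\F$.
\item Membership of $t$ in $\U$ depends only on $H(t)$. A head normal
  term is in $\U$ iff one of its $B$-arguments is.
\end{enumerate}

\begin{lemma}
  \label{lem:descend}
  Let $p$ be a non-empty pattern position of $l\sigma$ with
  $l\sigma|_p\in\U$. Then $\sigma(Z)\in\U$ for some $Z$ that occurs in
  $l$ at a position $p\cdot w$, where $w$ is a non-empty $B$-position.
\end{lemma}
\begin{proof}
  The subterms at non-empty pattern positions are head normal. Apply (F2)
  repeatedly until the finite pattern is left.
\end{proof}

\begin{definition}
  Let $N(t)=\bot$ if $t\in\U$. Otherwise let
  $N(t)=f(N(t_1),\dots,N(t_n))$, where $t\hd^*f(\vec t)$ with $f(\vec t)$
  head normal. For $t=f(\vec t)$, let $N^\circ(t)=\bot$ if $t$ has a
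  $B$-argument in $\U$, and otherwise let
  $N^\circ(t)=f(N(t_1),\dots,N(t_n))$.
\end{definition}

That is, $N^\circ(t)$ is what $N(t)$ would be if $t$ were head normal.
Note that $N(t)\sqsubseteq H(t)$ and that $N(t)$ depends only on $H(t)$.

\begin{lemma}
  \label{lem:nf}
  $N(t)$ is a term and a normal form.
\end{lemma}
\begin{proof}
  An infinite branch of $N(t)$ that eventually stays in $A$ would give a
  normal fatal descent from a term that is not in $\U$. So $N(t)$ is
  guarded. It has no $\Str_B$-redex by (F2). Each of its subterms other
  than $\bot$ is $N(v)$ for a head normal $v=f(\vec v)$. If
  $l^\bot\sqsubseteq N(v)$, then
  $l^\bot\sqsubseteq f(H(v_1),\dots,H(v_n))$, so $v$ would have a head
  step.
\end{proof}

\subsection{Correspondence}
\label{sec:corr}

The next relation describes standard reductions, in the coinductive style
of~\cite{ep,czajka}.

\begin{definition}
  Let $\To$ be the greatest relation on terms such that $s\To t$ implies
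  one of the following:
  \begin{enumerate}[(a)]
  \item $t=\bot$ and $s\in\F$;
  \item $t=f(\vec t)$, $s\hd^*f(\vec s)$, and $s_i\To t_i$ for all $i$.
  \end{enumerate}
  The \emph{B\"ohm extension} $\Boe$ consists of $R$ and all rules
  $t\to\bot$ with $t\in\F\setminus\{\bot\}$.
\end{definition}

Clearly $t\To t$ and $t\To N(t)$, and $s\hd^*s'\To t$ implies $s\To t$.
By (F1), $\Str_B\subseteq\Boe$.

\begin{lemma}
  \label{lem:inst}
  If $\sigma(Z)\To\sigma'(Z)$ for all $Z$, then $e\sigma\To e\sigma'$ for
  every meta-term $e$.
\end{lemma}
\begin{proof}
  Let $X$ be the set of pairs
  $(s[\vec e\sigma/\vec x],\,t[\vec e\sigma'/\vec x])$, where $s\To t$
  and $\vec e$ is any list of meta-terms. Taking $s=t=x$ shows that $X$
  contains all pairs $(e\sigma,e\sigma')$. Call a pair \emph{good} if it
  satisfies (a) or (b) with $X$ in place of $\To$. It suffices to show
  that all pairs in $X$ are good.

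  A pair as displayed above is good provided that all
  $(e_j\sigma,e_j\sigma')$ are. Indeed, if $t=\bot$, we use that $\F$ is
  closed under substitution. If $t=x_j$, the left component reduces to
  $e_j\sigma$ by head steps, and the right component is $e_j\sigma'$. In
  all other cases (b) is inherited from $s\To t$.

  It remains to show that each $(e\sigma,e\sigma')$ is good. This is
  clear unless $e=Z(\vec e)$. In that case the pair has the displayed
  form with $s=\sigma(Z)$ and $t=\sigma'(Z)$, so it is good if all
  $(e_j\sigma,e_j\sigma')$ are. As there is no infinite chain of directly
  nested meta-variables, we conclude by well-founded induction.
\end{proof}

\begin{lemma}
  \label{lem:sim}
  Let $s\To t$.
  \begin{enumerate}[(i)]
  \item If $t\hd t'$, then $s\hd^+s'\To t'$ for some $s'$.
  \item If $t\in\F$, then $s\in\F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove (i) by induction on derivations, together with the following
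  claim: if $s\To t\ev\pi t'$, then $s\ev\pi s'$ for some $s'$ with
  $s'|_p\To t'|_p$ at all holes $p$ of $\pi$.

  The claim is trivial for $\pi=\bot$. Otherwise its derivation has
  premises $t\hd^*f(\vec t)$ and $t_i\ev{\pi_i}t_i'$. By (i) and clause
  (b), we get $s\hd^*f(\vec s)$ with $s_i\To t_i$, and the induction
  hypothesis applies to the arguments. For (i), let $t=f(\vec t)$ have a
  head step with redex $l\sigma'$. Then $s\hd^*f(\vec s)$ with
  $s_i\To t_i$. By the claim, $f(\vec s)$ has a head step with a redex
  $l\sigma$ such that $\sigma(Z)\To\sigma'(Z)$ for all $Z$ in $l$.
  Lemma~\ref{lem:inst} gives $r\sigma\To r\sigma'$.

  For (ii), take a fatal descent $t^0,t^1,\dots$ from $t$. By (i) and
  (b), there is a descent $s^0,s^1,\dots$ from $s$ through the same slots
  with $s^k\To t^k$. If it is infinite, it is fatal. Otherwise the last
  $t^k$ is headless. By (i), either $s^k$ starts infinitely many head
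  steps or $s^k\To\bot$. In both cases $s^k\in\F$, and so $s\in\F$.
\end{proof}

\begin{proposition}
  \label{prop:append}
  If $s\To t$ and $t\pto_{\Boe}t'$, then $s\To t'$.
\end{proposition}
\begin{proof}
  First consider a single step. At the root, we use
  Lemma~\ref{lem:sim}(i) for an $R$-step and Lemma~\ref{lem:sim}(ii) for
  a step to $\bot$. Other steps follow by induction on their position,
  using (b). We now proceed by induction on the length $\alpha$ of the
  reduction. Only the case of a limit ordinal remains.

  Let $D$ be the set of all $s$ with $s\To t$ for some $t$ that starts a
  destructive $\Boe$-reduction of length at most $\alpha$. We claim that
  each $s\in D$ is headless or satisfies $s\hd^*f(\vec s)$ with an
  $A$-argument in $D$. This yields a fatal descent, and thus
  $D\subseteq\F$. Let $(t_\iota)$ be the terms of the destructive
  reduction. The induction hypothesis applies to each of its bounded
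  segments.
  \begin{itemize}
  \item Suppose that root steps are cofinal. They are $R$-steps, because
    no step follows the term $\bot$. Pick root steps at
    $\beta_0<\beta_1<\cdots$. We have $s\To t_{\beta_0}$, so
    $s\hd^+s'\To t_{\beta_0+1}$ by Lemma~\ref{lem:sim}(i). Then
    $s'\To t_{\beta_1}$, and so on. Hence $s$ is headless.
  \item Otherwise there is no root step from some $t_\beta=f(\vec u)$
    onwards. Since $f$ has finitely many arguments, the steps of depth
    $0$ within one $A$-argument $u_i$ are cofinal. By
    Lemma~\ref{lem:project}, applied to the proper prefixes, the steps in
    that argument form a destructive reduction from $u_i$ of length at
    most $\alpha$. From $s\To t_\beta$ we get $s\hd^*f(\vec s)$ with
    $s_i\To u_i$. So $s_i\in D$.
  \end{itemize}

  Now let $Y$ be the set of pairs $(s,t')$ such that
  $s\To t\pto_{\Boe}t'$ for some reduction of length at most $\alpha$. We
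  show that each such pair satisfies (a) or (b) with $Y$ in place of
  $\To$. For lengths below $\alpha$ this follows from the induction
  hypothesis, because ${\To}\subseteq Y$. If the reduction is
  destructive, then $t'=\bot$ and $s\in D\subseteq\F$. Otherwise it has
  no step of depth $0$ from some $t_\beta=f(\vec u)$ onwards. By
  Lemma~\ref{lem:project}, $t'=f(\vec t')$ with $u_i\pto_{\Boe}t_i'$ in
  at most $\alpha$ steps. As $s\To t_\beta$, we have $s\hd^*f(\vec s)$
  with $s_i\To u_i$. Hence $(s_i,t_i')\in Y$.
\end{proof}

For the converse we have to turn $\To$ into an actual reduction. We start
with clause (a).

\begin{lemma}
  \label{lem:kill}
  Each $t\in\F$ has a reduction to $\bot$ of length less than
  $\omega\cdot2$, and of length at most $\omega$ if $A=B$.
\end{lemma}
\begin{proof}
  Take a fatal descent and perform its head steps in place. If it ends in
  a headless term, continue with the head steps of that term. Let $q$ be
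  the shortest initial part of the sequence of slots of the descent after
  which all slots lie in $A$. Then $q$ is a $B$-position with $\cut q=q$,
  and $q=\nil$ if $A=B$.

  Suppose that we perform only finitely many steps. The resulting term is
  guarded, so the descent is finite, and we have produced $\bot$ at a
  $B$-position. Finitely many $\Str_B$-steps finish the reduction.
  Otherwise almost all steps are at or below $q$, and infinitely many are
  at positions $p$ with $\cut p=q$. By Lemma~\ref{lem:limit} the limit
  has $\bot$ at $q$. Then $|q|$ further $\Str_B$-steps yield $\bot$.
\end{proof}

\begin{theorem}[correspondence and compression]
  \label{thm:corr}
  If $t$ contains no $\Str_B$-redex, then
  \[
    s\pto t\quad\text{iff}\quad s\To t\quad\text{iff}\quad s\mto_{\Boe}t.
  \]
  In this case there is a reduction $s\pto t$ of length at most
  $\omega\cdot2$, and of length at most $\omega$ if $A=B$. In particular,
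  $s\pto\bot$ iff $s\in\F$.
\end{theorem}
\begin{proof}
  Both kinds of reduction imply $s\To t$ by
  Proposition~\ref{prop:append}. Conversely, unfolding $s\To t$ assigns a
  \emph{task} to each position of $t$. At $p\in\dom t$ the task is a
  finite sequence of head steps that produces the label $t(p)$. At a hole
  $p$ of $t$ it is to reduce a fragile term to $\bot$, which we do by
  Lemma~\ref{lem:kill}. A task can start when the tasks at the proper
  prefixes of its position are finished. Tasks at incomparable positions
  are independent. We interleave the first $\omega$ steps of all tasks
  fairly, in a reduction of length at most $\omega$.

  A hole $p$ of $t$ does not end in a slot of $B\supseteq A$, so
  $\cut p=p$. Let $q\in\dom t$. A step at $p'$ with $\cut{p'}\le q$ must
  then belong to a task at a position in $\dom t$ whose depth is at most
  that of $q$. There are finitely many such tasks, and each is finite. So
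  $q$ is settled, with label $t(q)$. At each hole of $t$, the subterm
  converges as it does in isolation. If $A=B$, we have reached $t$.
  Otherwise finitely many steps remain at each hole. Performing them
  takes at most $\omega$ further steps, which converge to $t$ by the same
  argument.

  To obtain $s\mto_{\Boe}t$, use at most one $\Boe$-step at each hole
  instead. Then all tasks are finite, and there are finitely many of each
  depth.
\end{proof}

\subsection{Infinitary Normalisation and Confluence}
\label{sec:confl}

\begin{corollary}
  \label{cor:norm}
  Every term $s$ reduces to the normal form $N(s)$. The calculus is
  confluent iff $s\To n$ implies $n=N(s)$ for all terms $s$ and normal
  forms $n$.
\end{corollary}
\begin{proof}
  The first claim follows from $s\To N(s)$, Lemma~\ref{lem:nf} and
  Theorem~\ref{thm:corr}. Hence confluence is equivalent to $N(s)$ being
  the only normal form to which $s$ reduces. Apply Theorem~\ref{thm:corr}
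  again.
\end{proof}

In particular, confluence implies $\F=\U$, since a fragile term $t$
reduces to both $\bot$ and $N(t)$. If $A=B$, this equality follows from a
condition on critical pairs. Suppose that $Z$ is at a $B$-position of $l$
and that $\sigma(Z)=\bot$. Then $l\sigma$ reduces to $\bot$ by
$\Str_B$-steps and to $r\sigma$ by an $R$-step. The condition asks that
these two results be joinable:
\begin{equation}
  \label{eq:cp}
  \text{if $l\to r\in R$, $Z$ is at a $B$-position of $l$, and
    $\sigma(Z)=\bot$, then $r\sigma\pto\bot$.}
  \tag{CP}
\end{equation}
It holds, for instance, if each such $Z$ also occurs at a $B$-position of
$r$, with no meta-variable above it.

\begin{lemma}
  \label{lem:FU}
  If $A=B$, then \eqref{eq:cp} holds iff $\F=\U$.
\end{lemma}
\begin{proof}
  Assume $\F=\U$. In \eqref{eq:cp} we have $l\sigma\in\F=\U$ and
  $l\sigma\hd r\sigma$. So $r\sigma\in\U$, and thus $r\sigma\pto\bot$.

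  Assume \eqref{eq:cp}. We show by induction on the derivation of
  $t\hd u$ that $t\in\F$ implies $u\in\F$. If $t$ is headless, so is $u$.
  Otherwise $t\hd^kv$, where $v$ has a $B$-argument in $\F$. If $k>0$,
  then $u\hd^{k-1}v$ by Lemma~\ref{lem:det}, and we are done.

  Let $k=0$, and let $l\sigma$ be the redex of the head step. The
  derivation has a premise $s\ev\pi s'$ in which $s\in\F$ is a
  $B$-argument of $t$. If $\pi=g(\vec\pi)$, that premise is derived from
  $s\hd^*g(\vec s)$ and $s_j\ev{\pi_j}s_j'$. By the induction hypothesis
  $g(\vec s)\in\F$. Being head normal, this term has a $B$-argument
  $s_j\in\F$, and we continue with $s_j\ev{\pi_j}s'_j$. Eventually we
  reach a meta-variable $Z$ at a $B$-position of $l$ with
  $\sigma(Z)\in\F$. Let $\sigma_0$ be $\sigma$ with $Z$ mapped to $\bot$.
  Then $u=r\sigma\To r\sigma_0$ by Lemma~\ref{lem:inst}, and
  $r\sigma_0\in\F$ by \eqref{eq:cp}. So $u\in\F$ by
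  Lemma~\ref{lem:sim}(ii).

  Hence a fragile term is headless, or its head normal form is fragile
  and has a fragile $B$-argument. Iterating this gives a normal descent
  that is infinite or ends in a headless term. As $A=B$, it is fatal.
\end{proof}

Condition \eqref{eq:cp} does not see a strict meta-variable that lies
below a non-strict slot. To cover these as well, we use the following
notion.

\begin{definition}
  A redex $l\sigma$ is \emph{critical} if $\sigma(Z)\in\U$ for some
  meta-variable $Z$ whose position in $l$ ends in a slot of $B$.
\end{definition}

\begin{theorem}[infinitary confluence]
  \label{thm:main}
  Let $R$ be any orthogonal system and $A$ any strictness signature. The
  calculus $(R,A,A)$ is confluent iff $N(t)=N^\circ(t)$ for every
  critical redex $t$.
\end{theorem}
\begin{proof}
  For the ``only if'' direction, let $t=f(\vec t)=l\sigma$ be critical.
  We have $t\To N^\circ(t)$. By Corollary~\ref{cor:norm} it suffices to
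  show that $N^\circ(t)$ is a normal form. Assume $N^\circ(t)\ne\bot$.
  Its arguments are normal forms, and it is not an $\Str_B$-redex. If it
  were an $R$-redex, the pattern would be below $f(H(t_1),\dots,H(t_n))$.
  So is $l^\bot$, and hence the pattern would be $l^\bot$ by
  orthogonality. Let $p$ be the parent of the position of a meta-variable
  that makes $t$ critical. As $N^\circ(t)\ne\bot$, the position $p$ is
  non-empty. By (F2) we have $t|_p\in\U$, so $p\notin\dom{N^\circ(t)}$.
  Thus $l^\bot\not\sqsubseteq N^\circ(t)$.

  For the ``if'' direction, we first verify \eqref{eq:cp}. The redex
  $l\sigma$ considered there is critical, and by (F2) it has a
  $B$-argument in $\U$. Hence
  $N(r\sigma)=N(l\sigma)=N^\circ(l\sigma)=\bot$. So \eqref{eq:cp} holds,
  and $\F=\U$ by Lemma~\ref{lem:FU}. Next we prove two statements by
  simultaneous induction on the derivations of $\hd$ and $\ev\pi$.
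  \begin{enumerate}[(1)]
  \item If $v=f(\vec s)$ has a head step, $s_i\To n_i$ for all $i$, and
    $f(\vec n)$ is a normal form, then $N(v)=N^\circ(v)$.
  \item If $s\ev\pi s'$, $\pi\sqsubseteq N(s)$, and $s\To n$ with $n$ a
    normal form, then $\pi\sqsubseteq n$.
  \end{enumerate}

  For (1), let $l\sigma=f(\vec u)$ be the redex of the head step, with
  $l^\bot=f(\vec\pi)$ and $s_i\ev{\pi_i}u_i$. Since $f(\vec n)$ is not a
  redex, (2) yields an $i$ with $\pi_i\not\sqsubseteq N(s_i)=N(u_i)$. The
  subterms of $u_i$ at $\dom{\pi_i}$ are head normal, so one of them must
  be in $\U$. By Lemma~\ref{lem:descend}, $l\sigma$ is critical.
  Therefore
  \[
    N(v)=N(r\sigma)=N(l\sigma)=N^\circ(l\sigma)=N^\circ(v).
  \]

  For (2), we may assume $\pi=g(\vec\pi)$. Then $s\notin\U=\F$. So
  $n=f(\vec n)$ and $s\hd^*v=f(\vec s)$ with $s_i\To n_i$. The derivation
  of $s\ev\pi s'$ contains the whole sequence of head steps from $s$ to
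  its head normal form, and $v$ lies on this sequence. If $v$ had a head
  step, (1) would give $\pi\sqsubseteq N(s)=N^\circ(v)$. Then $f=g$ and
  $\pi_i\sqsubseteq H(s_i)$ for all $i$. So $v$ would be head normal by
  Lemmas~\ref{lem:match} and~\ref{lem:det}(iii), a contradiction. Thus
  $v$ is the head normal form of $s$, $f=g$, and
  $\pi_i\sqsubseteq N(s_i)$. The induction hypothesis gives
  $\pi_i\sqsubseteq n_i$.

  Finally, let $s\To n$ with $n$ a normal form. If $n=\bot$, then
  $s\in\F=\U$ and $N(s)=n$. Otherwise $n=f(\vec n)$ and $s\hd^*f(\vec s)$
  with $s_i\To n_i$. We have $N(s)=N^\circ(f(\vec s))$, by (1) if
  $f(\vec s)$ has a head step and by (F2) if not. Suppose that $s\in\U$.
  Then some $B$-argument $s_i$ is in $\U$, and $n_i\ne\bot$ because $n$
  is a normal form. Repeating this argument gives an infinite branch of
  $n$ with all slots in $B=A$, which contradicts guardedness. Hence
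  $N(s)=f(N(s_1),\dots,N(s_m))$ with $s_i\To n_i$. By coinduction
  $N(s)=n$, and Corollary~\ref{cor:norm} applies.
\end{proof}

If $A$ is empty, there are no critical redexes and no strictness rules.

\begin{corollary}
  \label{cor:lazy}
  Without strictness, $\mathsf p$-convergent reduction in any orthogonal,
  fully-extended higher-order system is confluent and normalising. It
  relates the same terms as $\mathsf m$-convergent reduction in the
  B\"ohm extension, and every reduction can be compressed to length at
  most $\omega$.
\end{corollary}

We call $R$ \emph{$B$-compatible} if, in every left-hand side, each
meta-variable whose position ends in a slot of $B$ is at a $B$-position.
For such systems the criterion is simpler, and we can allow $A\ne B$.

\begin{theorem}
  \label{thm:compatible}
  Let $A\subseteq B$, and let $R$ be orthogonal and $B$-compatible. Then
  $(R,A,B)$ is confluent iff $\F=\U$. In particular, if $A=B$, it is
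  confluent iff \eqref{eq:cp} holds.
\end{theorem}
\begin{proof}
  We have seen that $\F=\U$ is necessary, and the last claim follows from
  the first by Lemma~\ref{lem:FU}. Assume $\F=\U$. We prove the following
  by simultaneous induction on derivations, including that of a
  hypothetical head step in (1).
  \begin{enumerate}[(1)]
  \item If $s_i\To n_i$ for all $i$ and $f(\vec n)$ is a normal form,
    then $f(\vec s)$ has no head step.
  \item If $s\ev\pi s'$ and $s\To n$ with $n$ a normal form, then
    $\pi\sqsubseteq n$, or there is a $p\in\dom\pi$ with $n|_p=\bot$ and
    $s'|_p\in\U$.
  \end{enumerate}

  For (1), suppose that there is a head step with redex $l\sigma$. As
  $f(\vec n)$ is not a redex, (2) yields a non-empty pattern position $p$
  with $f(\vec n)|_p=\bot$ and $l\sigma|_p\in\U$. By
  Lemma~\ref{lem:descend} and compatibility, $p$ is a $B$-position. So
  $f(\vec n)$ contains an $\Str_B$-redex, a contradiction.

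  For (2), we may assume $\pi\ne\bot$. If $n=\bot$, then $s\in\F=\U$, so
  $s'\in\U$ and we take $p=\nil$. Otherwise $n=f(\vec n)$ and
  $s\hd^*f(\vec s)$ with $s_i\To n_i$. A head step from $f(\vec s)$ would
  be part of the derivation of $s\ev\pi s'$, which (1) excludes. So
  $f(\vec s)$ is the head normal form of $s$, and the induction
  hypothesis applies to its arguments.

  Now let $s\To n$ with $n$ a normal form. If $n=\bot$, then $N(s)=\bot$.
  If $n=f(\vec n)$, then by (1) the term $s$ has a head normal form
  $f(\vec s)$ with $s_i\To n_i$. Moreover, no $B$-argument of $n$ is
  $\bot$. Thus each normal descent from $s$ follows a branch of $n$ and
  never meets a headless term. Since $n$ is guarded, no such descent is
  fatal, i.e.\ $s\notin\U$. By coinduction $N(s)=n$.
\end{proof}

Compatibility is not necessary for confluence. Without it, however,
joinability of the overlaps between $R$ and $\Str_B$ is not sufficient.

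\begin{example}
  \label{ex:hidden}
  Let $f$ and $g$ be unary and $A=B=\{(f,1)\}$. The rule
  $g(f(Z))\to g(Z)$ is not $B$-compatible. If it is the only rule, the
  undefined terms are the terms $f^k(\bot)$. Each critical redex
  $t=g(f^k(\bot))$ has $N(t)=g(\bot)=N^\circ(t)$, so the calculus is
  confluent.

  Now add the rule $c\to f(c)$. The only overlap with $\Str_B$ is still
  $g(f(\bot))$, and both of its reducts are $g(\bot)$. But unfolding $c$
  forever gives $g(c)\pto g(\bot)$, whereas
  $g(c)\to g(f(c))\to g(c)\to\cdots$ converges to $\bot$.
  Theorem~\ref{thm:main} detects this failure at the critical redex
  $g(f(c))$.
\end{example}

We leave open whether the criterion of Theorem~\ref{thm:main} extends to
incompatible systems with $A\subsetneq B$. This case does not arise for
the confluent lambda calculi, as we show next.

\section{Beta Reduction}
\label{sec:beta}

The $\beta$-rule $(\lambda x.Z(x))\,Y\to Z(Y)$ forms an orthogonal
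system. Its meta-variables are at the positions $\langle1,0\rangle$ and
$\langle2\rangle$. Its head steps are $s\,t\hd u[t/x]$, where
$s\hd^*\lambda x.u$. In this section $A$ and $B$ are arbitrary subsets of
$\{0,1,2\}$, and $\Omega=(\lambda x.x\,x)(\lambda x.x\,x)$.

We first ask which rules are forced on us. The reductions used are
variants of the counterexamples in \cite{kksv} and
\cite[Example~5.1]{bahr18}.

\begin{proposition}
  \label{prop:forced}
  Extend $\beta$ by any rules for which $\bot$ is not a redex, and assume
  that the result is confluent for the signature $A$.
  \begin{enumerate}[(i)]
  \item If $2\in A$, then every term reduces to $\bot$.
  \item If $0\in A$, then $\lambda x.\bot\pto\bot$.
  \item If $0\in A$ or $1\in A$, then $\bot\,t\pto\bot$ for all $t$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By confluence, if a term reduces to both $\bot$ and $u$, then
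  $u\pto\bot$. Let $z$ be fresh. If $2\in A$, then $(\lambda z.t)\,\Omega$
  reduces to $t$ and, by contracting $\Omega$ forever, to $\bot$. This
  proves (i), so we may assume $2\notin A$.

  If $0\in A$, then $(\lambda z.\lambda x.z)\,\Omega$ reduces to
  $\lambda x.\Omega\pto\bot$ and to
  $(\lambda z.\lambda x.z)\,\bot\to\lambda x.\bot$. If $1\in A$, then
  $(\lambda z.z\,t)\,\Omega$ reduces to $\Omega\,t\pto\bot$ and to
  $(\lambda z.z\,t)\,\bot\to\bot\,t$. If $0\in A$ and $1\notin A$, then
  $(\lambda z.\Omega)\,t$ reduces to $\Omega\pto\bot$ and to $\bot\,t$.
\end{proof}

So $011$ needs the rule $\bot\,t\to\bot$ although its function slot is
not strict. This rule is absent from $(\beta,A,A)$. The next theorem
shows that nothing else is missing.

\begin{theorem}
  \label{thm:lambda}
  The calculus $(\beta,A,B)$ is confluent iff $A\subseteq B$ and $B$ is
  one of $\emptyset$, $\{1\}$ and $\{0,1\}$.
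\end{theorem}
\begin{proof}
  Assume confluence. The term $y$ is a normal form, $\lambda x.\bot$ is
  one unless $0\in B$, and $\bot\,y$ is one unless $1\in B$. By
  Proposition~\ref{prop:forced}, we get $2\notin A$ and $A\subseteq B$.
  If $2\in B$, then $(\lambda x.y)\,\bot$ has the normal forms $y$ and
  $\bot$. If $0\in B$ and $1\notin B$, then $(\lambda x.\bot)\,y$ has the
  normal forms $\bot$ and $\bot\,y$. This proves necessity.

  For the three sets $B$ listed, $\beta$ is $B$-compatible. By
  Theorem~\ref{thm:compatible} it suffices to show $\F=\U$. Let $\F_k$ be
  the set of terms with a fatal descent in which all slots after the
  first $k$ lie in $A$. Define $\U_k\subseteq\F_k$ in the same way with
  normal descents. These are increasing sequences of sets with unions
  $\F$ and $\U$. Each $\F_k$ is closed under substitution, and membership
  in $\U_k$ depends only on the head tree. We show $\F_k=\U_k$ by
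  induction on $k$.

  The sets $\F_0$ and $\U_0$ are the fragile and the undefined terms of
  $(\beta,A,A)$. That calculus satisfies \eqref{eq:cp}: only $Z$ can be
  at an $A$-position, and $(\lambda x.\bot)\,t$ contracts to $\bot$. So
  $\F_0=\U_0$ by Lemma~\ref{lem:FU}.

  Let $t\in\F_{k+1}$. If $t$ is headless, then $t\in\U_{k+1}$. Otherwise
  $t\hd^*v$, where $v$ has a $B$-argument in $\F_k=\U_k$. If $v$ is head
  normal, then $t\in\U_{k+1}$. If not, then $v=v_1\,v_2$ with
  $v_1\hd^*\lambda x.u$, and $v_1\in\U_k$ because $2\notin B$. A normal
  fatal descent from $v_1$ must continue with $u$, so $u\in\U_k$. Hence
  $u[v_2/x]\in\F_k=\U_k$. Since $t\hd^+u[v_2/x]$, we obtain
  $t\in\U_k\subseteq\U_{k+1}$.
\end{proof}

The seven confluent calculi are listed below. The three entries with a
name are those of~\cite{bahr18}.
\begin{center}
  \begin{tabular}{c|ccc}
    signature & no extra rule & $\bot\,t\to\bot$
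      & $\bot\,t\to\bot$, $\lambda x.\bot\to\bot$\\\hline
    $111$ & Berarducci trees & confluent & confluent\\
    $101$ & -- & L\'evy-Longo trees & confluent\\
    $011$ & -- & -- & confluent\\
    $001$ & -- & -- & B\"ohm trees
  \end{tabular}
\end{center}
Their normal form maps are pairwise different, even on finite terms
without $\bot$. Indeed, let $L=(\lambda x.x\,x\,y)(\lambda x.x\,x\,y)$
and $O=(\lambda x.\lambda z.x\,x)(\lambda x.\lambda z.x\,x)$. Then $N$
maps $\Omega\,y$, $\lambda x.\Omega$, $L$ and $O$ to $\bot$ precisely if
$1\in B$, $0\in B$, $1\in A$ and $0\in A$, respectively. Thus the $011$
calculus identifies $O$ with $\bot$, as B\"ohm trees do. But it gives $L$
the infinite normal form $\cdots y\,y\,y$, as Berarducci trees do.

\begin{corollary}
  For the signature $a_0a_1a_2$, the $\beta$-rule has a confluent
  extension in which not every term reduces to $\bot$ iff $a_2=1$. In
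  that case at most two strictness rules suffice, and they can be chosen
  so that they are derivable in every confluent extension.
\end{corollary}
\begin{proof}
  Combine Proposition~\ref{prop:forced} with the leftmost confluent entry
  in each row of the table.
\end{proof}

For $a_2=0$ it is therefore the $\beta$-rule itself that has to change.
Consider the call-by-value rule
$(\lambda x.Z(x))\,(\lambda y.Y(y))\to Z(\lambda y.Y(y))$. It forms an
orthogonal system, and it has no critical redexes if $0\notin A$. By
Theorem~\ref{thm:main}, this rule together with $\Str_A$ is confluent for
the signatures $100$ and $110$.

\section{Related Work}
\label{sec:related}

The orders, reduction contexts and strictness rules used here are
Bahr's~\cite{bahr18}, extended from the three slots of the lambda
calculus to arbitrary binding signatures. They in turn build on Blom's
preservation calculi~\cite{blom}. Theorem~\ref{thm:compatible} contains
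the confluence theorem of~\cite{bahr18} as a special case.
Theorem~\ref{thm:corr} plays the role of Theorems~5.9 and~5.10 there. It
uses a B\"ohm extension that also accounts for $\Str_B$, and it needs no
totality assumption. Corollary~\ref{cor:lazy} extends the first-order
results of~\cite{bahr14} to systems with binders.

In the metric setting, Ketema and Simonsen~\cite{ks09} prove that
orthogonal, fully-extended systems are confluent modulo hypercollapsing
subterms. Ketema~\cite{ketema} carries B\"ohm-like trees defined by
meaningless terms~\cite{kov} over to these systems. Both use the standard
metric, whereas our concern is the interaction of the rules with a
strictness signature under $\mathsf p$-convergence. Cerda and
Saurin~\cite{cs} study compression for mixed inductive and coinductive
terms, including the metric lambda calculi of~\cite{kksv}.

It is customary to say that only $001$, $101$ and $111$ are confluent;
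see e.g.~\cite{cva}. That statement concerns the particular $\bot$-rules
of~\cite{kksv} and does not conflict with Theorem~\ref{thm:lambda}. Nor
do we claim that the four additional kinds of trees are new. They
correspond to sets of meaningless terms studied by Severi and de
Vries~\cite{sdv-lattice}, who work in the $111$ metric with infinitely
many $\bot$-rules. For instance, our $011$ calculus corresponds to the
head active terms together with the terms that unfold into an infinite
chain of abstractions. What is new is that these trees arise from
$\mathsf p$-convergence with at most two rules, and that the list is
complete. Severi and de Vries also give necessary and sufficient
conditions on a set of meaningless lambda terms~\cite{sdv-overlap}. Their
weakened overlap axiom is the closest precursor of the condition in
Theorem~\ref{thm:main}.

Our proof method follows Czajka~\cite{czajka}, who derives confluence of
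B\"ohm reduction in the lambda calculus by comparing arbitrary reductions
with a canonical normalising one. Coinductive standard reductions go back
to Endrullis and Polonsky~\cite{ep}, and for the $\beta$-rule $H(t)$ is
the tree of Berarducci~\cite{berarducci}. Deterministic head steps allow
us to apply this method to arbitrary orthogonal systems without a theory
of infinite developments.

\begin{thebibliography}{99}
\bibitem{bahr14} P.~Bahr. Partial order infinitary term rewriting.
  \emph{Logical Methods in Computer Science} 10(2:6), 2014.
\bibitem{bahr18} P.~Bahr. Strict ideal completions of the lambda
  calculus. Technical report, arXiv:1805.06736, 2018.
\bibitem{berarducci} A.~Berarducci. Infinite $\lambda$-calculus and
  non-sensible models. In \emph{Logic and Algebra}, Dekker, 1996.
\bibitem{blom} S.~Blom. An approximation based approach to infinitary
  lambda calculi. In \emph{RTA}, 2004.
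\bibitem{cs} R.~Cerda and A.~Saurin. Compression for coinductive
  rewriting and the cut-elimination of non-wellfounded proofs.
  arXiv:2510.08420, 2025.
\bibitem{cva} R.~Cerda and L.~Vaux Auclair. Finitary simulation of
  infinitary $\beta$-reduction via Taylor expansion, and applications.
  arXiv:2211.05608, 2022.
\bibitem{czajka} {\L}.~Czajka. A new coinductive confluence proof for
  infinitary lambda calculus. \emph{Logical Methods in Computer Science}
  16(1:31), 2020.
\bibitem{ep} J.~Endrullis and A.~Polonsky. Infinitary rewriting
  coinductively. In \emph{TYPES}, 2011.
\bibitem{kksv} J.~R.~Kennaway, J.~W.~Klop, M.~R.~Sleep and
  F.-J.~de~Vries. Infinitary lambda calculus. \emph{Theoretical Computer
  Science} 175:93--125, 1997.
\bibitem{kov} J.~R.~Kennaway, V.~van Oostrom and F.-J.~de~Vries.
  Meaningless terms in rewriting. \emph{Journal of Functional and Logic
  Programming}, 1999.
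\bibitem{ketema} J.~Ketema. Comparing B\"ohm-like trees. In \emph{RTA},
  2009.
\bibitem{ks09} J.~Ketema and J.~G.~Simonsen. Infinitary combinatory
  reduction systems: confluence. \emph{Logical Methods in Computer
  Science} 5(4:3), 2009.
\bibitem{ks11} J.~Ketema and J.~G.~Simonsen. Infinitary combinatory
  reduction systems. \emph{Information and Computation} 209, 2011.
\bibitem{sdv-lattice} P.~Severi and F.-J.~de~Vries. Decomposing the
  lattice of meaningless sets in the infinitary lambda calculus. In
  \emph{WoLLIC}, 2011.
\bibitem{sdv-overlap} P.~Severi and F.-J.~de~Vries. Weakening the axiom
  of overlap in infinitary lambda calculus. In \emph{RTA}, LIPIcs 10,
  313--328, 2011.
\end{thebibliography}

\end{document}
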